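\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the genus bound for quasipositive links]{A short proof of the genus bound for quasipositive links in indefinite 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that $X$ is a closed $4$-manifold with $b_1(X)=0$, $b_+(X) \equiv 3 \pmod 4$ and an odd Seiberg--Witten invariant. Baraglia bounded from below the genus of a surface in $X \setminus B^4$ whose boundary is a quasipositive link. We give a short proof of his theorem. The surface is closed up in $X \# K3$ by bands and parallel copies of a single surface in $K3$, and the bound is the adjunction inequality for the result. The argument applies to the closure of any braid. It needs no branched covers, no realisation of links by algebraic curves, no contact geometry and no form of the Thom conjecture.
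\end{abstract}

\maketitle

\section{Introduction}

A basic question about a smooth $4$-manifold with boundary is how small the genus of a surface can be once its boundary and its homology class are prescribed. For quasipositive links in the boundary of the $4$-ball, the answer comes from Rudolph's slice-Bennequin inequality \cite{rud3}. Bounds in indefinite $4$-manifolds are more recent \cite{mmp,imt,bar,ikt,nq}.

Throughout, $X$ is a closed, connected, oriented smooth $4$-manifold and $X_0$ is the complement of an open ball in $X$. Surfaces are smooth, compact, oriented and properly embedded. A surface $\Sigma \subset X_0$ has a class $[\Sigma] \in H_2(X_0,\partial X_0;\mathbb{Z}) \cong H_2(X;\mathbb{Z})$, and $[\Sigma]^2$ is computed in $X$. For an oriented link $L \subset S^3$, we write $\chi_4(L)$ for the largest Euler characteristic of a surface in $B^4$ that has boundary $L$ and no closed components. For a knot $K$ this number is $1-2g_4(K)$, where $g_4$ denotes the slice genus. Let $\sigma_1,\dots,\sigma_{n-1}$ be the usual generators of the braid group $B_n$. The closure of a product of conjugates of the $\sigma_i$ is called a {\em quasipositive link}.

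Our purpose is to give a short proof of the following result.

\begin{theorem}[Baraglia {\cite[Theorem 1.2]{bar}}]\label{thm:main}
Assume that $b_1(X)=0$, that $b_+(X) \equiv 3 \pmod 4$, and that $\mathfrak{s}$ is a spin$^c$-structure whose Seiberg--Witten invariant $SW(X,\mathfrak{s})$ is odd. If the boundary of a connected surface $\Sigma \subset X_0$ is a quasipositive link $L$, then
\[
-\chi(\Sigma) \ge [\Sigma]^2 + |\langle [\Sigma], c_1(\mathfrak{s}) \rangle| - \chi_4(L).
\]
When $L$ is a knot $K$, this reads $2g(\Sigma) \ge [\Sigma]^2 + |\langle [\Sigma], c_1(\mathfrak{s}) \rangle| + 2g_4(K)$.
\end{theorem}

It is easier to prove a statement about all braids. Let $w(\beta)$ denote the exponent sum of a braid $\beta$.

\begin{theorem}\label{thm:braid}
Let $X$ and $\mathfrak{s}$ satisfy the assumptions of Theorem \ref{thm:main}. If the boundary of a connected surface $\Sigma \subset X_0$ is the closure of $\beta \in B_n$, then
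\[
-\chi(\Sigma) \ge [\Sigma]^2 + |\langle [\Sigma], c_1(\mathfrak{s}) \rangle| + w(\beta) - n.
\]
\end{theorem}

The idea is as follows. For each even $e \ge 0$, the $K3$ surface contains a closed surface $C$ with $[C]^2 = -\chi(C) = e$. Once a disc is removed from $C$, we can take $n$ disjoint parallel copies of it, and these end on the closed braid with $e$ full twists. If $e$ is large, then $\beta$ can be turned into this braid by attaching bands. Hence $\Sigma$ extends to a closed surface in $X \# K3$ of positive genus and positive square. The adjunction inequality for that surface is Theorem \ref{thm:braid}. From gauge theory we quote only the Seiberg--Witten invariant of $K3$, the blowup formula and Bauer's connected sum theorem.

The plan of closing up $\Sigma$ and appealing to Bauer's theorem is that of \cite{bar}. There the cap lies in $\mathbb{CP}^2$. It is cut from an algebraic curve supplied by Rudolph's realisation theorem \cite{rud}, and its Euler characteristic is found from the local Thom conjecture \cite{km2,rud3}. Bauer's theorem gives nothing for $X \# \mathbb{CP}^2$, so one must then construct a sextic in general position and lift everything to the double cover $K3 \# X \# X$ branched along it. Building the cap directly in $K3$ removes all of these steps.

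A second approach is due to Iida, Konno and Taniguchi \cite[Theorem 1.4]{ikt}. They prove a Thurston--Bennequin inequality for surfaces of positive genus, for the wider class of $X$ with non-zero Bauer--Furuta invariant. For such surfaces Theorem \ref{thm:braid} can be extracted from their result by Legendrian approximation, so what we claim as new is the proof, not the inequality. Their argument attaches Stein handles. It depends on a Bauer--Furuta invariant for $4$-manifolds with contact boundary, its non-vanishing for Stein fillings, and a gluing formula and adjunction inequality for it \cite{iida,imt}. For discs in symplectic $X$, Nakamura and Qin \cite[Section 2]{nq} prove a Thurston--Bennequin bound using closed manifolds only. They embed a Stein knot trace in a Lefschetz fibration and adjust $b_+$ by symplectic fibre sums. None of this machinery appears below.

Several ideas are borrowed. Kato, Nakamura and Yasui \cite[Theorem 2.1]{kny}, following \cite{yas}, sum $X$ with $K3$ in order to exploit a surface with $[C]^2=-\chi(C)$. Proposition \ref{prop:adj} is the gauge-theoretic step of their argument. Passing from a closed braid to a torus link by bands goes back to Rudolph \cite{rud3}, and Etnyre and Golla \cite{eg} use it to construct symplectic caps for transverse links. Lemma \ref{lem:twist} is a standard observation of Garside \cite{gar}. Parallel copies of a punctured $(-2)$-sphere in $K3$ are used to slice torus knots in \cite[Corollary 3.5]{nq}. Our contribution is the cap of Proposition \ref{prop:cap}, which reduces Theorem \ref{thm:main} to the closed case by a count of Euler characteristics.

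\subsection{Orientation conventions}

The spheres $\partial X_0$ and $\partial B^4$, and the boundaries of surfaces, carry the boundary orientation. The strands of a closed braid all run in the same direction, and $\sigma_i$ is a positive crossing. Thus the full twist closes up to the link cut out on $\partial B^4 \subset \mathbb{C}^2$ by $n$ complex lines through the origin.

\subsection{Structure of the paper}

Section \ref{sec:braids} is purely topological and constructs the closed surface in $X \# K3$. Section \ref{sec:adj} proves the adjunction inequality for this manifold and deduces Theorems \ref{thm:braid} and \ref{thm:main}.

\section{Closed braids}\label{sec:braids}

Let $\theta = (\sigma_1 \cdots \sigma_{n-1})^n \in B_n$ be the full twist, which is central. A word in the generators is {\em positive} if no $\sigma_i^{-1}$ occurs in it.

\begin{lemma}\label{lem:twist}
Let $\beta \in B_n$. For all sufficiently large $e$ we have $\theta^e = \beta P$, where $P$ is a positive word of length $en(n-1) - w(\beta)$.
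\end{lemma}
\begin{proof}
Given $i$, write $\theta = u \sigma_i v$ with $u,v$ positive words. Then $\theta = u^{-1}\theta u = \sigma_i v u$, so both $\sigma_i^{-1}\theta$ and $\sigma_i\theta$ are represented by positive words. If $e$ is at least the length of a word for $\beta^{-1}$, we can place one factor $\theta$ after each of its letters. This writes $\beta^{-1}\theta^e$ as a positive word, whose length is its exponent sum.
\end{proof}

Let $Z$ be an elliptic $K3$ surface with a section. The section is a sphere of square $-2$, and it meets each regular fibre, a torus of square $0$, transversally in one positive point \cite[Section 3.1]{gs}. Given an even integer $e \ge 0$, take the union of the section with $e/2+1$ regular fibres and smooth the double points. This gives a closed connected surface $C \subset Z$ of genus $e/2+1$ with
\[
[C]^2 = -\chi(C) = e.
\]

\begin{proposition}\label{prop:cap}
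Let $\Sigma \subset X_0$ be a connected surface whose boundary is the closure of $\beta \in B_n$. For every sufficiently large even $e$, there is a closed connected surface $S \subset X \# Z$ of positive genus such that
\begin{itemize}
\item[(1)] $[S] = [\Sigma] + n[C]$ in $H_2(X;\mathbb{Z}) \oplus H_2(Z;\mathbb{Z})$,
\item[(2)] $\chi(S) = \chi(\Sigma) - n^2 e + w(\beta) - n$.
\end{itemize}
\end{proposition}
\begin{proof}
Write $\theta^e = \beta P$ as in Lemma \ref{lem:twist}, and let $T$ be the closure of $\theta^e$. Inserting a letter into a braid word changes the closure by an oriented band move. Working in a collar of $\partial X_0$, attach one band to $\Sigma$ for each letter of $P$. We obtain a connected surface $\Sigma' \subset X_0$ with
\[
\partial \Sigma' = T, \qquad [\Sigma'] = [\Sigma], \qquad \chi(\Sigma') = \chi(\Sigma) - en(n-1) + w(\beta).
\]

We now cap off $T$ in $Z$. The normal bundle $N$ of $C$ is a Hermitian line bundle of degree $e$, and we identify its unit disc bundle with a tubular neighbourhood of $C$. Choose an oriented coordinate disc $D = \{|z| \le 1\} \subset C$, trivialise $N$ over $D$, and put $C_0 = C \setminus \operatorname{int} D$. Since $N$ has degree $e$, it has a section $\xi$ of unit length over $C_0$ that equals $z^e$ along $\partial D$. The part of the tubular neighbourhood lying over $D$ is a $4$-ball $B = D \times D^2 \subset \mathbb{C}^2$, whose corners we round.

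Fix $0 < \lambda_1 < \dots < \lambda_n < 1$, and let $C_j$ be the graph of $\lambda_j \xi$, oriented as $C_0$. The $C_j$ are disjoint surfaces in $Z \setminus \operatorname{int} B$, and they meet $\partial B$ in the curves
\[
\{ (z, \lambda_j z^e) : |z| = 1 \}, \qquad j = 1, \dots, n.
\]
As $z$ goes once around $\partial D$, the $n$ points $\lambda_j z^e$ make $e$ positive full turns. So these curves, oriented as $\partial D$, form the link $T \subset \partial B$. As the boundaries of the $C_j$ they carry the opposite orientation.

Form $X \# Z$ from $Z$ by replacing $B$ with $X_0$, using an orientation-preserving identification $\partial X_0 = \partial B$ that matches the two copies of $T$. Then
\[
S = \Sigma' \cup C_1 \cup \dots \cup C_n
\]
is a closed oriented surface. It is connected, because each piece is connected and each $C_j$ meets $\Sigma'$. It has positive genus because $C_0$ does. Each $C_j$ represents $[C]$ in $H_2(Z \setminus \operatorname{int} B, \partial B;\mathbb{Z}) \cong H_2(Z;\mathbb{Z})$, which gives (1). Finally $\chi(C_j) = -e-1$, so $\chi(S) = \chi(\Sigma') - n(e+1)$, which gives (2).
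\end{proof}

\section{The adjunction inequality}\label{sec:adj}

When $b_1(X)=0$, the Seiberg--Witten moduli space of $(X,\mathfrak{s})$ has expected dimension
\[
d(X,\mathfrak{s}) = \frac{c_1(\mathfrak{s})^2 - \sigma(X)}{4} - 1 - b_+(X).
\]
If $SW(X,\mathfrak{s}) \neq 0$, this number is even and non-negative. We quote three results about closed $4$-manifolds.

\begin{itemize}
\item[(a)] {\em The $K3$ surface} \cite[Sections 2.4 and 3.1]{gs}. We have $b_1(Z)=0$ and $b_+(Z)=3$. The spin$^c$-structure $\mathfrak{s}_Z$ with $c_1(\mathfrak{s}_Z)=0$ has $d(Z,\mathfrak{s}_Z)=0$ and $SW(Z,\mathfrak{s}_Z) = \pm 1$.

\item[(b)] {\em The blowup formula} \cite[Theorem 1.4]{fs}. Let $b_1(X)=0$ and $b_+(X)>1$. For odd $r$, let $\mathfrak{t}_r$ be the spin$^c$-structure on $\overline{\mathbb{CP}^2}$ with $c_1(\mathfrak{t}_r) = rE$, where $E$ is the exceptional class. Then $(X \# \overline{\mathbb{CP}^2}, \mathfrak{s} \# \mathfrak{t}_r)$ has expected dimension $d(X,\mathfrak{s}) - (r^2-1)/4$. If this is non-negative, its Seiberg--Witten invariant is $\pm SW(X,\mathfrak{s})$.

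\item[(c)] {\em Bauer's theorem} \cite[Theorem 1.1 and Proposition 4.4]{b2}. For $i=1,2$, suppose that $b_1(X_i)=0$, $b_+(X_i) \equiv 3 \pmod 4$, $d(X_i,\mathfrak{s}_i)=0$ and $SW(X_i,\mathfrak{s}_i)$ is odd. Then $(X_1 \# X_2, \mathfrak{s}_1 \# \mathfrak{s}_2)$ has non-zero Bauer--Furuta invariant. Consequently its Seiberg--Witten equations have a solution for every Riemannian metric \cite[Proposition 6]{il}.
\end{itemize}

The next lemma is due to Kronheimer and Mrowka \cite{km1}; see also \cite{km3,kr}. We include the standard proof for completeness.

\begin{lemma}\label{lem:zero}
Let $M$ be a closed oriented $4$-manifold, and let $\mathfrak{t}$ be a spin$^c$-structure whose Seiberg--Witten equations have a solution for every metric. If $S \subset M$ is a closed connected surface of positive genus with $[S]^2=0$, then $|\langle [S], c_1(\mathfrak{t}) \rangle| \le -\chi(S)$.
\end{lemma}
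\begin{proof}
Let $(A,\phi)$ be a solution for a metric with scalar curvature $\kappa$, where $A$ is the connection on the determinant line. The curvature equation gives $|F_A^+|^2 = |\phi|^4/8$, and the Weitzenb\"ock formula gives $\int (4|\nabla_A \phi|^2 + \kappa|\phi|^2 + |\phi|^4) = 0$. By Cauchy--Schwarz, $\int |\phi|^4 \le \int \kappa^2$. Hence, by the Chern--Weil formula,
\begin{equation}\label{equ:l2}
\int_M |F_A|^2 = 2\int_M |F_A^+|^2 - 4\pi^2 c_1(\mathfrak{t})^2 \le \frac{1}{4}\int_M \kappa^2 - 4\pi^2 c_1(\mathfrak{t})^2.
\end{equation}
The boundary of a tubular neighbourhood of $S$ is $S^1 \times S$. Choose metrics on $M$ that contain a product neck $[0,R] \times S^1 \times S$ and are independent of $R$ elsewhere. Here $S^1$ has length $1$, and $S$ has area $1$ and constant scalar curvature $4\pi\chi(S)$. The right side of \eqref{equ:l2} is then $4\pi^2 \chi(S)^2 R$ plus a constant. On each copy of $S$ in the neck, the integral of $F_A$ has absolute value $2\pi|\langle [S], c_1(\mathfrak{t}) \rangle|$. So by Cauchy--Schwarz the left side is at least $4\pi^2 \langle [S], c_1(\mathfrak{t}) \rangle^2 R$. Now let $R \to \infty$ and recall that $\chi(S) \le 0$.
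\end{proof}

\begin{proposition}\label{prop:adj}
Let $X$ and $\mathfrak{s}$ satisfy the assumptions of Theorem \ref{thm:main}. If $S \subset X \# Z$ is a closed connected surface of positive genus with $[S]^2 \ge 0$, then
\[
-\chi(S) \ge [S]^2 + |\langle [S], c_1(\mathfrak{s} \# \mathfrak{s}_Z) \rangle|.
\]
\end{proposition}
\begin{proof}
Put $c = c_1(\mathfrak{s} \# \mathfrak{s}_Z)$ and orient $S$ so that $\langle [S], c \rangle \ge 0$. Write $d(X,\mathfrak{s}) = 2k$ and $[S]^2 = m$. Blow up $X$ at $k+m$ points of $X_0 \setminus S$ to obtain $X'$. Extend $\mathfrak{s}$ to $\mathfrak{s}'$ using $\mathfrak{t}_3$ on the first $k$ new summands and $\mathfrak{t}_1$ on the last $m$. By (b), $d(X',\mathfrak{s}')=0$ and $SW(X',\mathfrak{s}')$ is odd. By (a) and (c), Lemma \ref{lem:zero} applies to $(X' \# Z, \mathfrak{s}' \# \mathfrak{s}_Z)$.

In each of the last $m$ summands take a sphere representing $-E$, and tube it to $S$. The resulting surface $S'$ has $\chi(S') = \chi(S)$, $[S']^2 = 0$ and
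\[
\langle [S'], c_1(\mathfrak{s}' \# \mathfrak{s}_Z) \rangle = \langle [S], c \rangle + m.
\]
Lemma \ref{lem:zero} gives $\langle [S], c \rangle + m \le -\chi(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:braid}]
Take $S$ from Proposition \ref{prop:cap}, with $e$ so large that $[S]^2 = [\Sigma]^2 + n^2 e \ge 0$. Since $c_1(\mathfrak{s}_Z)=0$, Proposition \ref{prop:adj} says that
\[
-\chi(\Sigma) + n^2 e - w(\beta) + n \ge [\Sigma]^2 + n^2 e + |\langle [\Sigma], c_1(\mathfrak{s}) \rangle|.
\]
Cancelling $n^2 e$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L$ be the closure of $\beta \in B_n$, where $\beta$ is a product of factors of the form $u \sigma_i u^{-1}$. There are $w(\beta)$ such factors, and deleting the middle letter of each leaves the trivial braid. Thus $w(\beta)$ oriented band moves turn $L$ into the $n$-component unlink. Filling the unlink with discs, we get a surface in $B^4$ with boundary $L$, no closed components and Euler characteristic $n - w(\beta)$. Therefore $w(\beta) - n \ge -\chi_4(L)$, and Theorem \ref{thm:braid} gives the result. For a knot $K$, substitute $\chi(\Sigma) = 1-2g(\Sigma)$ and $\chi_4(K) = 1-2g_4(K)$.
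\end{proof}

\begin{remark}
Three features of the argument are worth noting.
\begin{itemize}
\item The surface $S$ has positive genus and positive square for all large $e$. This is why surfaces $\Sigma$ of genus zero or of negative square need no separate treatment.

\item Connectedness of $\Sigma$ may be weakened to the absence of closed components. Indeed, for large $e$ the word $P$ contains every generator. The bands then join all $n$ strands of $\beta$, so $\Sigma'$ is still connected.

\item Quasipositivity is used only for the elementary inequality $\chi_4(L) \ge n - w(\beta)$. The reverse inequality, due to Rudolph \cite{rud3}, is an input to the proof in \cite{bar}. Here it is a consequence: take $X=Z$, and apply Theorem \ref{thm:braid} and the previous item to surfaces in a collar of $\partial X_0$.
\end{itemize}
\end{remark}

\end{document}
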